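\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[linktocpage=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ov}{\overline}
\newcommand{\Loop}{\mathcal{L}U_q sl_2}
\newcommand{\qbin}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}
\allowdisplaybreaks

\begin{document}

\title[Divided differences and $q$-Racah type overlaps]{Divided differences and\\ $q$-Racah type overlap coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short and self-contained proof is given of the theorem of Baseilhac and Cramp\'e on the overlap coefficients between six eigenbases of a tensor product of two evaluation representations of the quantum loop algebra of $sl_2$. The substance of that theorem lies in a univariate expansion with $q$-Racah coefficients, which the original proof quotes from the literature. It is shown that the divided differences of the univariate eigenvectors, suitably normalized and taken with respect to their eigenvalues, are products of linear factors. Newton's and Lagrange's interpolation formulas then give the expansion, with its normalization. No summation or transformation formula for $q$-series is needed.
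\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
In \cite{BC26}, Baseilhac and Cramp\'e attach six pairs of commuting $q$-difference operators to a tensor product of two evaluation representations of the quantum loop algebra $\Loop$. Their main theorem \cite[Thm.\,3.7]{BC26} expresses the overlap coefficients $T,S,\ov T,\ov S$ between the joint eigenbases as products of two $q$-Racah polynomials \cite{AW79} with shifted parameters. Coefficients of type $S$, in any number of variables, go back to \cite{BVZ16}.

The proof in \cite{BC26} consists of two applications of the univariate expansion \eqref{eq:uni} below, which is quoted from Rosengren \cite[Eq.\,(2.16)]{Ros07} and carries all the difficulty. This expansion was first obtained from the representation theory of quantum algebras \cite[Rem.\,4.11(iii)]{KV98}, \cite{Ros00}; see also \cite[Rem.\,7]{GIV17}. The most elementary derivation that we know is the one in \cite[Sec.\,3]{Ros07}. There, Jackson's ${}_8W_7$ summation is proved by guessing and verifying the solution of a generalized Pascal recurrence. The summation is applied twice and the outcome is rewritten as a ${}_{10}W_9$ series, of which the required ${}_4\phi_3$ formula is a degenerate case. Another route is to show that two operators act tridiagonally on each other's eigenbases, to invoke the theory of Leonard pairs \cite{Ter02,Ter04} or the $q$-Racah difference equation, and to determine the normalizations. A related connection problem was recently solved by such a bispectral argument \cite{A26}.

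\subsection{Goal \& main results}
Our aim is to prove \cite[Thm.\,3.7]{BC26} from the definitions, univariate expansion included, with polynomial interpolation as the only tool. The results are as follows.

$\bullet$ The whole table of divided differences of the normalized univariate eigenvectors factorizes, see Lemma \ref{lem:key}. The proof is a single identity between polynomials of degree one.

$\bullet$ The tables of the two univariate eigenbases have an edge in common, up to scalars. Newton's formula in one table and Lagrange's formula in the other give the ${}_4\phi_3$ series term by term, together with its prefactor, see Proposition \ref{prop:uni}. The summation theorem, the ${}_{10}W_9$ series and the limit all disappear, and no tridiagonal action is computed.

$\bullet$ The four bivariate expansions follow, under the hypothesis of \cite{BC26} and for all evaluation parameters, see Theorem \ref{thm:main}.

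Several ingredients are borrowed. The eigenvectors come from \cite{WZ95,BVZ16,BC26}, and the passage from one variable to two is that of \cite{BC26}. The idea of splitting one linear factor into two others is Rosengren's, as is the use of an intermediate basis of products \cite[Rem.\,2.1 \& Sec.\,3]{Ros07}. This basis is Terwilliger's split basis, and the occurrence of Newton products of eigenvalues in the corresponding changes of basis is well known \cite{Ter02,Ter04,VZ16}. Our contribution is Lemma \ref{lem:key}, which we have not seen elsewhere, and the short derivation that it allows.

\subsection{Outline}
The univariate expansion is proved in Section \ref{sec:uni} and the bivariate theorem in Section \ref{sec:bi}. Section \ref{sec:rem} contains a few comments.

\medskip
\noindent{\bf Notations:}
We fix $q\in\C^*$, not a root of unity, and put $Q=q^2$ and $\lambda(t)=t+t^{-1}$. Empty products equal $1$. As in \cite{GR04}, $(t;Q)_n=\prod_{i=0}^{n-1}(1-tQ^i)$, the symbol $(t_1,\dots,t_p;Q)_n$ is the product of the $(t_r;Q)_n$, and
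\[
\qbin{N}{\ell}{Q}=\frac{(Q;Q)_N}{(Q;Q)_\ell(Q;Q)_{N-\ell}}\ ,\qquad
{}_4\phi_3\left(\genfrac{}{}{0pt}{}{Q^{-k},a_1,a_2,a_3}{b_1,b_2,b_3}\,\bigg|\,Q,Q\right)=\sum_{n=0}^k\frac{(Q^{-k},a_1,a_2,a_3;Q)_n}{(Q,b_1,b_2,b_3;Q)_n}\,Q^n\ .
\]

\section{Divided differences and $q$-Racah polynomials}\label{sec:uni}

In this section, two eigenbases of a space of univariate polynomials are recalled, and one is expanded in the other by interpolation. We fix $j\in\{0,\frac12,1,\dots\}$ and write $N=2j$.

\subsection{Univariate operators and their eigenvectors}
Let $a,b,u\in\C^*$ and $T_\pm f(z)=f(q^{\pm1}z)$. In terms of $x=uq^{-j}z$ and $y=u^{-1}q^jz$, the univariate operators of \cite{BC26} read
\begin{align}
\cA(a)&=q^Nx+q^{-N}x^{-1}-q^{-N}x^{-1}(1-ax)(1-x/a)\,T_+^2\ ,\label{eq:A}\\
\cB(b)&=q^{-N}y+q^{N}y^{-1}-q^{N}y^{-1}(1-by)(1-y/b)\,T_-^2\ .\label{eq:B}
\end{align}
For $0\le n\le N$, define the polynomials of degree $N$ in $z$
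\begin{equation}\label{eq:uv}
\fu_n(a)=(ax;Q)_n\,(x/a;Q)_{N-n}\ ,\qquad \fv_n(b)=(y/b;Q^{-1})_n\,(by;Q^{-1})_{N-n}\ .
\end{equation}

\begin{lem}\label{lem:eig}
One has $\cA(a)\,\fu_n(a)=\lambda(aq^{2n-N})\,\fu_n(a)$ and $\cB(b)\,\fv_n(b)=\lambda(bq^{2n-N})\,\fv_n(b)$.
\end{lem}
\begin{proof}
By \eqref{eq:uv}, the operator $(1-ax)(1-x/a)T_+^2$ multiplies $\fu_n(a)$ by
\[
(1-aQ^nx)(1-Q^{N-n}x/a)=1-q^N\lambda(aq^{2n-N})\,x+q^{2N}x^2\ .
\]
This gives the first equation. The substitution $(q,u,a)\to(q^{-1},u^{-1},b^{-1})$ gives the second.
\end{proof}

\subsection{A factorized table of divided differences}
Let $\theta_0,\dots,\theta_N$ be scalars. A family of vectors $D_{m,n}$, $0\le m\le n\le N$, is a {\it table of divided differences} with nodes $\theta_i$ if
\begin{equation}\label{eq:dd}
D_{m+1,n}-D_{m,n-1}=(\theta_n-\theta_m)\,D_{m,n}\qquad(m<n)\ .
\end{equation}
Put $\tau_n(t)=(t-\theta_0)\cdots(t-\theta_{n-1})$. We recall the textbook formulas of Newton and Lagrange (see e.g.\ \cite{dB05}), with their proof.

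\begin{lem}\label{lem:NL}
If the nodes are distinct, a table of divided differences satisfies
\begin{equation}\label{eq:NL}
D_{k,k}=\sum_{n=0}^k\tau_n(\theta_k)\,D_{0,n}\ ,\qquad\quad
D_{n,N}=\sum_{\ell=0}^N\frac{\tau_n(\theta_\ell)}{\prod_{i\ne\ell}(\theta_\ell-\theta_i)}\,D_{\ell,\ell}\ .
\end{equation}
\end{lem}
\begin{proof}
Let $L_{m,n}(t)$ be the vector-valued polynomial of degree at most $n-m$ that equals $D_{\ell,\ell}$ at $t=\theta_\ell$ for $m\le\ell\le n$. By uniqueness, $(t-\theta_m)L_{m+1,n}-(t-\theta_n)L_{m,n-1}=(\theta_n-\theta_m)L_{m,n}$. Comparison with \eqref{eq:dd} shows that $D_{m,n}$ is the coefficient of $t^{n-m}$ in $L_{m,n}$. Hence $L_{0,n}-L_{0,n-1}=\tau_n(t)D_{0,n}$, which yields the first formula. The second is the coefficient of $t^{N-n}$ in Lagrange's expression for $L_{n,N}$, as $\tau_n(\theta_\ell)=0$ for $\ell<n$.
\end{proof}

For arbitrary scalars $\beta,\gamma,\delta$, we now set
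\begin{gather}
\theta_i=\gamma Q^i+\delta Q^{N-i}\ ,\qquad \xi_i=\beta Q-\delta Q^{N-i}\ ,\qquad \eta_i=\beta Q-\gamma Q^i\ ,\label{eq:nodes}\\
P_{m,n}=(\gamma z;Q)_m\,(\beta z;Q^{-1})_{n-m}\,(\delta z;Q)_{N-n}\ .\label{eq:P}
\end{gather}
Note that, for all $m$ and $n$,
\begin{equation}\label{eq:diff}
\theta_n-\theta_m=(1-Q^{m-n})(\gamma Q^n-\delta Q^{N-m})\ .
\end{equation}
The following observation is the key to the paper.

\begin{lem}\label{lem:key}
The polynomials
\begin{equation}\label{eq:D}
D_{m,n}=\frac{\xi_0\cdots\xi_{m-1}\;\eta_{n+1}\cdots\eta_N}{(Q^{-1};Q^{-1})_{n-m}}\;P_{m,n}
\end{equation}
form a table of divided differences with the nodes $\theta_i$ of \eqref{eq:nodes}.
\end{lem}
\begin{proof}
Let $m<n$. Comparing the two coefficients on each side, we have
\[
\xi_m\,(1-\gamma Q^mz)-\eta_n\,(1-\delta Q^{N-n}z)=(\gamma Q^n-\delta Q^{N-m})(1-\beta Q^{m-n+1}z)\ .
\]
Multiplication by $(\gamma z;Q)_m(\beta z;Q^{-1})_{n-m-1}(\delta z;Q)_{N-n}$ turns this into
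\[
\xi_mP_{m+1,n}-\eta_nP_{m,n-1}=(\gamma Q^n-\delta Q^{N-m})\,P_{m,n}\ .
\]
Multiplying by $\xi_0\cdots\xi_{m-1}\,\eta_{n+1}\cdots\eta_N/(Q^{-1};Q^{-1})_{n-m-1}$ and using \eqref{eq:diff}, we get \eqref{eq:dd}.
\end{proof}

\subsection{The univariate overlap coefficients}
For $0\le k,\ell\le 2j$, define as in \cite{BC26}
\begin{align}
R_k(\ell;a,b,u,j,q)&=q^{2\ell(\ell-2j)}\qbin{2j}{\ell}{q^2}
\frac{(q^{2-2j}abu^{-2};q^2)_\ell\,(q^{2-2j}a^{-1}bu^{-2};q^2)_{2j-\ell}}{(q^{2\ell-4j}a^2;q^2)_\ell\,(q^{-2\ell}a^{-2};q^2)_{2j-\ell}}\label{eq:R}\\
&\quad\times\frac{(q^{2+2j-2k}a^{-1}b^{-1}u^{-2};q^2)_k}{(q^{2-2j}a^{-1}bu^{-2};q^2)_k}\nonumber\\
&\quad\times{}_4\phi_3\left(\genfrac{}{}{0pt}{}{q^{-2k},\ q^{2k-4j}b^2,\ q^{-2\ell},\ q^{2\ell-4j}a^2}{q^{-4j},\ q^{-2j}abu^2,\ q^{2-2j}abu^{-2}}\,\bigg|\,q^2,q^2\right).\nonumber
\end{align}
The last line is a $q$-Racah polynomial. The proof below shows that the singularities of \eqref{eq:R} in $(b,u)\in(\C^*)^2$ are removable, and $R_k$ is defined there by continuity.

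\begin{prop}\label{prop:uni}
Assume that the numbers $\lambda(aq^{2n-N})$, $0\le n\le N$, are distinct. Then, for all $b,u\in\C^*$ and $0\le k\le N$,
\begin{equation}\label{eq:uni}
\fv_k(b)=\sum_{\ell=0}^{N}R_k(\ell;a,b,u,j,q)\,\fu_\ell(a)\ .
\end{equation}
\end{prop}
\begin{proof}
By Lemma \ref{lem:eig}, the $\fu_\ell(a)$ form a basis of the polynomials of degree at most $N$. As polynomials in $x$ they do not involve $b$ or $u$, and $y=q^Nu^{-2}x$. So the coordinates of $\fv_k(b)$ in this basis are Laurent polynomials in $b,u$, and we may take $b,u$ generic. Put
\begin{equation}\label{eq:par}
\alpha=q^ju^{-1}b^{-1}\ ,\qquad\beta=q^ju^{-1}b\ ,\qquad\gamma=q^{-j}ua\ ,\qquad\delta=q^{-j}ua^{-1}\ .
\end{equation}
We use Lemma \ref{lem:key} once as it stands, and once after the substitution $(Q,\gamma,\beta,\delta)\to(Q^{-1},\alpha,\gamma,\beta)$, which we mark with a star:
\[
\theta_i^*=\alpha Q^{-i}+\beta Q^{i-N}\ ,\qquad\xi^*_i=\gamma Q^{-1}-\beta Q^{i-N}\ ,\qquad\eta^*_i=\gamma Q^{-1}-\alpha Q^{-i}\ .
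\]
The nodes $\theta_i=uq^j\lambda(aq^{2i-N})$ are distinct by assumption. By genericity, the $\theta^*_i$ are distinct and the $\xi_i,\eta_i,\xi_i^*,\eta_i^*$ are nonzero. According to \eqref{eq:P}, the two tables have the two eigenbases on their diagonals, and they share an edge:
\[
P_{\ell,\ell}=\fu_\ell(a)\ ,\qquad P^*_{k,k}=\fv_k(b)\ ,\qquad P^*_{0,n}=P_{n,N}=(\gamma z;Q)_n(\beta z;Q^{-1})_{N-n}=:\fs_n\ .
\]
The first formula in \eqref{eq:NL} for $D^*$, and the second one for $D$, therefore read
\begin{align}
\fv_k(b)&=c_k\sum_{n=0}^k\Bigg(\prod_{i=0}^{n-1}\frac{\theta^*_k-\theta^*_i}{\eta^*_{i+1}}\Bigg)\frac{\fs_n}{(Q;Q)_n}\ ,\label{eq:vs}\\
\fs_n&=\sum_{\ell=0}^Nw_\ell\,\Bigg(\prod_{i=0}^{n-1}\frac{\theta_\ell-\theta_i}{\xi_i}\Bigg)\frac{\fu_\ell(a)}{(Q^{-N};Q)_n}\ ,\label{eq:su}
\end{align}
where we used $(Q^{-1};Q^{-1})_{N-n}=(Q^{-1};Q^{-1})_N/(Q^{-N};Q)_n$ and set
\[
c_k=\prod_{i=0}^{k-1}\frac{\eta^*_{i+1}}{\xi^*_i}=\frac{(Q^{1-k}\alpha/\gamma;Q)_k}{(Q^{1-N}\beta/\gamma;Q)_k}\ ,\qquad
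w_\ell=(Q^{-1};Q^{-1})_N\prod_{i=0}^{\ell-1}\frac{\xi_i}{\theta_\ell-\theta_i}\prod_{i=\ell+1}^N\frac{\eta_i}{\theta_\ell-\theta_i}\ .
\]

It remains to write these products as $q$-Pochhammer symbols. By \eqref{eq:diff},
\begin{align}
\frac{\theta^*_k-\theta^*_i}{\eta^*_{i+1}}&=Q\,\frac{(1-Q^{i-k})(1-Q^{i+k-N}\beta/\alpha)}{1-Q^i\gamma/\alpha}\ ,\label{eq:f1}\\
\frac{\theta_\ell-\theta_i}{\xi_i}&=\frac{(1-Q^{i-\ell})(1-Q^{i+\ell-N}\gamma/\delta)}{1-Q^{i+1-N}\beta/\delta}\ ,\label{eq:f2}\\
\frac{\theta_\ell-\theta_i}{\eta_i}&=\frac{(1-Q^{\ell-i})(1-Q^{N-\ell-i}\delta/\gamma)}{1-Q^{1-i}\beta/\gamma}\ .\label{eq:f3}
\end{align}
Insert \eqref{eq:su} into \eqref{eq:vs}. By \eqref{eq:f1} and \eqref{eq:f2}, the coefficient of $\fu_\ell(a)$ in $\fv_k(b)$ is
\begin{equation}\label{eq:final}
w_\ell\;c_k\sum_{n=0}^k\frac{(Q^{-k},Q^{k-N}\beta/\alpha;Q)_n}{(Q,\gamma/\alpha;Q)_n}\;\frac{(Q^{-\ell},Q^{\ell-N}\gamma/\delta;Q)_n}{(Q^{-N},Q^{1-N}\beta/\delta;Q)_n}\;Q^n\ ,
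\end{equation}
and by \eqref{eq:f2} and \eqref{eq:f3},
\[
w_\ell=\qbin{N}{\ell}{Q^{-1}}\frac{(Q^{1-N}\beta/\delta;Q)_\ell\,(Q^{1-N}\beta/\gamma;Q)_{N-\ell}}{(Q^{\ell-N}\gamma/\delta;Q)_\ell\,(Q^{-\ell}\delta/\gamma;Q)_{N-\ell}}\ ,\qquad\text{where}\quad\qbin{N}{\ell}{Q^{-1}}=Q^{\ell(\ell-N)}\qbin{N}{\ell}{Q}\ .
\]
With the values \eqref{eq:par}, the factor $w_\ell$, the factor $c_k$ and the sum in \eqref{eq:final} are the three lines of \eqref{eq:R}.
\end{proof}

\section{Bivariate eigenbases and the overlaps $S,T$}\label{sec:bi}

In this section, the six pairs of operators are diagonalized and the theorem of Baseilhac and Cramp\'e is deduced from Proposition \ref{prop:uni}.

\subsection{Six pairs of operators and their eigenbases}
Fix $a,b,u_1,u_2\in\C^*$ and $j_1,j_2\in\{0,\frac12,1,\dots\}$. Let $V$ be the space of polynomials in $z_1,z_2$ of degree at most $2j_i$ in $z_i$. For $i=1,2$, we write $\cA_i(a)$, $\cB_i(b)$, $T^{(i)}_\pm$, $\fu^{(i)}_n(a)$, $\fv^{(i)}_n(b)$ for the objects of Section \ref{sec:uni} with $(z,u,j)=(z_i,u_i,j_i)$, and we abbreviate
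\[
R^{(i)}_k(\ell;a,b)=R_k(\ell;a,b,u_i,j_i,q)\ .
\]
The eight operators that are obtained in \cite{BC26} from $\Loop\otimes\Loop$ are $\cA_i=\cA_i(a)$, $\cB_i=\cB_i(b)$ and
\begin{align*}
\cA_{12}&=\cA_1+q^{-2j_1}\big(T^{(1)}_+\big)^2\big(\cA_2-\lambda(a)\big)\ ,&
\cB_{12}&=\cB_2+q^{2j_2}\big(T^{(2)}_-\big)^2\big(\cB_1-\lambda(b)\big)\ ,\\
\cA_{21}&=\cA_2+q^{-2j_2}\big(T^{(2)}_+\big)^2\big(\cA_1-\lambda(a)\big)\ ,&
\cB_{21}&=\cB_1+q^{2j_1}\big(T^{(1)}_-\big)^2\big(\cB_2-\lambda(b)\big)\ .
\end{align*}

\begin{prop}\label{prop:six}
Let $0\le n_i\le 2j_i$ and $\nu_i=q^{2n_i-2j_i}$. In each row of the following array, the polynomial is a joint eigenvector of the two operators, with the eigenvalues shown.
\[
\renewcommand{\arraystretch}{1.45}
\begin{array}{l|l|l}
\text{polynomial}&\text{operators}&\text{eigenvalues}\\ \hline
\fu_{n_1,n_2}=\fu^{(1)}_{n_1}(a\nu_2)\,\fu^{(2)}_{n_2}(a)&\cA_2,\ \cA_{12}&\lambda(a\nu_2),\ \lambda(a\nu_1\nu_2)\\
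\fv_{n_1,n_2}=\fv^{(1)}_{n_1}(b)\,\fu^{(2)}_{n_2}(a)&\cA_2,\ \cB_1&\lambda(a\nu_2),\ \lambda(b\nu_1)\\
\fw_{n_1,n_2}=\fv^{(1)}_{n_1}(b)\,\fv^{(2)}_{n_2}(b\nu_1)&\cB_1,\ \cB_{12}&\lambda(b\nu_1),\ \lambda(b\nu_1\nu_2)\\
\ov\fu_{n_1,n_2}=\fu^{(1)}_{n_1}(a)\,\fu^{(2)}_{n_2}(a\nu_1)&\cA_1,\ \cA_{21}&\lambda(a\nu_1),\ \lambda(a\nu_1\nu_2)\\
\ov\fv_{n_1,n_2}=\fu^{(1)}_{n_1}(a)\,\fv^{(2)}_{n_2}(b)&\cA_1,\ \cB_2&\lambda(a\nu_1),\ \lambda(b\nu_2)\\
\ov\fw_{n_1,n_2}=\fv^{(1)}_{n_1}(b\nu_2)\,\fv^{(2)}_{n_2}(b)&\cB_2,\ \cB_{21}&\lambda(b\nu_2),\ \lambda(b\nu_1\nu_2)
\end{array}
\]
\end{prop}
\begin{proof}
For $\cA_i$ and $\cB_i$ this is Lemma \ref{lem:eig}. Next, \eqref{eq:A} and \eqref{eq:B} give
\[
\cA(a')=\cA(a)+q^{-2j}\big(\lambda(a')-\lambda(a)\big)T_+^2\ ,\qquad
\cB(b')=\cB(b)+q^{2j}\big(\lambda(b')-\lambda(b)\big)T_-^2\ .
\]
Hence $\cA_{12}$ acts on $\fu_{n_1,n_2}$ as $\cA_1(a\nu_2)$, and $\cB_{12}$ acts on $\fw_{n_1,n_2}$ as $\cB_2(b\nu_1)$, so that Lemma \ref{lem:eig} applies again. Exchanging the labels $1$ and $2$ turns the first three rows into the last three.
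\end{proof}

The hypothesis on $a,b$ made in \cite{BC26} is the absence of multiplicities:
\begin{equation}\label{eq:H}
\text{in each row of Proposition \ref{prop:six}, the pair of eigenvalues determines $(n_1,n_2)$.}
\end{equation}
Each of the six families is then linearly independent, and so is a basis of $V$.

\subsection{The overlap coefficients}
We can now prove \cite[Thm.\,3.7]{BC26}. All sums over $\ell_i$ run from $0$ to $2j_i$.

\begin{thm}\label{thm:main}
Assume \eqref{eq:H}. For all $u_1,u_2\in\C^*$ and $0\le k_i\le 2j_i$, the eigenbases of Proposition \ref{prop:six} satisfy
\begin{align}
\fw_{k_1,k_2}&=\sum_{\ell_1,\ell_2}T_{k_1,k_2}(\ell_1,\ell_2)\,\fu_{\ell_1,\ell_2}\ ,&
\ov\fw_{k_1,k_2}&=\sum_{\ell_1,\ell_2}S_{k_1,k_2}(\ell_1,\ell_2)\,\fu_{\ell_1,\ell_2}\ ,\label{eq:TS}\\
\ov\fw_{k_1,k_2}&=\sum_{\ell_1,\ell_2}\ov T_{k_1,k_2}(\ell_1,\ell_2)\,\ov\fu_{\ell_1,\ell_2}\ ,&
\fw_{k_1,k_2}&=\sum_{\ell_1,\ell_2}\ov S_{k_1,k_2}(\ell_1,\ell_2)\,\ov\fu_{\ell_1,\ell_2}\ ,\label{eq:TSbar}
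\end{align}
with
\begin{align*}
T_{k_1,k_2}(\ell_1,\ell_2)&=R^{(1)}_{k_1}(\ell_1;aq^{2\ell_2-2j_2},b)\;R^{(2)}_{k_2}(\ell_2;a,bq^{2k_1-2j_1})\ ,\\
S_{k_1,k_2}(\ell_1,\ell_2)&=R^{(1)}_{k_1}(\ell_1;aq^{2\ell_2-2j_2},bq^{2k_2-2j_2})\;R^{(2)}_{k_2}(\ell_2;a,b)\ ,\\
\ov T_{k_1,k_2}(\ell_1,\ell_2)&=R^{(1)}_{k_1}(\ell_1;a,bq^{2k_2-2j_2})\;R^{(2)}_{k_2}(\ell_2;aq^{2\ell_1-2j_1},b)\ ,\\
\ov S_{k_1,k_2}(\ell_1,\ell_2)&=R^{(1)}_{k_1}(\ell_1;a,b)\;R^{(2)}_{k_2}(\ell_2;aq^{2\ell_1-2j_1},bq^{2k_1-2j_1})\ .
\end{align*}
\end{thm}
\begin{proof}
By \eqref{eq:H} for the second row with $n_1$ fixed, Proposition \ref{prop:uni} applies in the variable $z_2$ with parameter $a$. By \eqref{eq:H} for the first row with $n_2=\ell_2$ fixed, it applies in the variable $z_1$ with parameter $aq^{2\ell_2-2j_2}$. Thus, for any $b_1,b_2\in\C^*$,
\begin{align}
\fv^{(1)}_{k_1}(b_1)\,\fv^{(2)}_{k_2}(b_2)
&=\sum_{\ell_2}R^{(2)}_{k_2}(\ell_2;a,b_2)\;\fv^{(1)}_{k_1}(b_1)\,\fu^{(2)}_{\ell_2}(a)\label{eq:two}\\
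&=\sum_{\ell_1,\ell_2}R^{(1)}_{k_1}(\ell_1;aq^{2\ell_2-2j_2},b_1)\,R^{(2)}_{k_2}(\ell_2;a,b_2)\;\fu_{\ell_1,\ell_2}\ .\nonumber
\end{align}
The choices $(b_1,b_2)=(b,bq^{2k_1-2j_1})$ and $(b_1,b_2)=(bq^{2k_2-2j_2},b)$ give \eqref{eq:TS}. Exchanging the labels $1$ and $2$ gives \eqref{eq:TSbar}.
\end{proof}

\begin{rem}
For the first choice of $(b_1,b_2)$, the two steps in \eqref{eq:two} expand $\fw$ in the basis $\fv$, and $\fv$ in the basis $\fu$. The overlaps with the intermediate basis $\fv$, and likewise with $\ov\fv$, are therefore single factors $R^{(i)}$.
\end{rem}

\section{Concluding remarks}\label{sec:rem}

Firstly, two classical summations come out of the argument instead of entering it. After division by $\fs_0$, formula \eqref{eq:vs} is the $q$-Pfaff--Saalsch\"utz sum \cite[(II.12)]{GR04}. After division by $w_0\fu_0(a)$, formula \eqref{eq:su} at $n=0$ is the terminating very-well-poised ${}_6\phi_5$ sum \cite[(II.21)]{GR04}. They are thus the Newton and the Lagrange formula for tables of the same form \eqref{eq:D}.

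Secondly, the table accounts for the split basis. Since $uq^j\cA(a)D_{\ell,\ell}=\theta_\ell D_{\ell,\ell}$, the second formula in \eqref{eq:NL} gives $(uq^j\cA(a)-\theta_n)D_{n,N}=D_{n+1,N}$ for $n<N$. This is the bidiagonal action of $\cA(a)$ on the $\fs_n$ recorded in \cite[Sec.\,2.3]{BC26}.

Thirdly, irreducibility of $V$ played no part above. It matters for the interpretation of $S$ and $T$ through tridiagonal pairs and factorized Leonard pairs. Those further results and the conjecture of \cite[Sec.\,4]{BC26} are separate from the theorem proved here, and we have not addressed them.

\end{document}
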